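# A Complete List of Airy-Type Solutions for the Ultradiscrete Painlevé II Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all ultradiscrete limits of the $q$-Airy determinant solutions of the $q$-Painlevé II equation, for every integer value of the system parameter and every real seed. The limits are given by one product formula and are parametrized by a tree with three infinite legs. The proof locates all zeros of the determinants as polynomials in the seed parameter.

## 1 Introduction

Ultradiscretization [1] turns a difference equation into a piecewise linear one. Each variable is written as $e^{X/\varepsilon}$, and sums become maxima as $\varepsilon\to+0$. Variables that change sign can be treated by recording the sign as a parity variable [2]. The resulting equation does not determine the next value when leading terms cancel, so it is a separate problem to find which of its solutions are limits of solutions of the original equation.

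We study this problem for the special solutions of the $q$-Painlevé II equation ($q$-PII) on the lattice $\tau=q^m$,

$$(z_{m+1}z_m+1)(z_mz_{m-1}+1)=\frac{aq^{2m}z_m}{q^m-z_m}.\tag{1}$$

For $a=q^{2N+1}$ with $N\in\mathbb Z$, it has determinant solutions [3]. They are built from a *seed* $\mathrm{Ai}_q+c\,\mathrm{Bi}_q$, which solves the $q$-Airy equation.

The ultradiscrete equation with parity variables (udPII) and a first special solution were given in [4]. Isojima and Satsuma [5] constructed four families, of Ai and Bi type for $N\ge0$ and $N<0$, from ultradiscrete bilinear equations. They left open the relation to the determinants and the origin of the internal structure of the fourth family. Limits for the pure Ai and Bi seeds were computed in [6].

The closest earlier result is that of Igarashi, Isojima and Takemura [7], who took $c=\pm q^d$ and $N\ge0$. They evaluated the determinants for $m\le-2N+1$, where all entries have negative arguments. They obtained closed forms when $\lceil\sqrt d\,\rceil\ge\max(3N+2,\ N(N+1)/2+1)$, and these solutions end as the Ai-type solution. An analogous result for $N<0$ is reviewed in [8], which also studies two-parameter solutions following Murata [9].

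Here $N$ and $m$ are arbitrary integers and $c$ is an arbitrary real function of $\varepsilon$. Theorem 5 lists the limits explicitly and shows that there are no others. The list contains two kinds of Airy-type solutions not covered by the results above:

- solutions whose amplitude does not vanish as $m\to+\infty$;
- solutions with cancellations at widely separated times, which are governed by the divisors of an integer.

Section 2 treats the seeds. In Section 3 we locate the zeros of the determinants and derive the classification. Section 4 contains concluding remarks.

## 2 The Airy equation and its seeds

Put $q=e^{Q/\varepsilon}$ with $Q<0$. For a real function $f(\varepsilon)$ we write $f\simeq\delta q^v$ and $\operatorname{ord}f=v$ if $f$ has sign $\delta$ for small $\varepsilon$ and $\log|f|/\log q\to v$. The ultradiscrete limit of $f$ is then $(\delta,vQ)$. The relation $\simeq$ respects products and quotients. All limits are taken at fixed $N$ and $m$.

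We use $(x;q^2)_n=\prod_{i=0}^{n-1}(1-xq^{2i})$ and $P_n=(q^2;q^2)_n$. The $q$-Airy equation is

$$w(m+1)-q^mw(m)+w(m-1)=0.\tag{2}$$

Define $\theta_\nu$ by $\theta_{-1}=c$, $\theta_0=1$ and $\theta_{\nu+2}=-\theta_\nu$, and set

$$w(m)=\sum_{\nu\in\mathbb Z}\gamma_\nu\,q^{\binom{m-\nu}2},\qquad \gamma_\nu=\theta_\nu\,(q^{\nu+2};q^2)_\infty.\tag{3}$$

This solves (2) because $\gamma_{\nu-2}=-(1-q^\nu)\gamma_\nu$. The coefficient $\gamma_\nu$ vanishes for negative even $\nu$, and for $r\ge0$

$$\gamma_{2r}=(-1)^r\frac{P_\infty}{P_r},\qquad \gamma_{-1-2r}=c\,q^{-r^2}\frac{(q;q^2)_\infty^2}{(q^{2r+1};q^2)_\infty}.$$

We shall also use the identity

$$\binom{y+1+2r}2-r^2=-\frac{y(y+1)}2+(r+y)(r+y+1).\tag{4}$$

Define

$$\beta(y)=\begin{cases}-y(y+1)/2,&y\le0,\\0,&y\ge0,\end{cases}\qquad B(y)=\begin{cases}q^{\beta(y)},&y\le0,\\(-1)^{y(y+1)/2},&y\ge0.\end{cases}$$

The function $\beta$ is concave on $\mathbb Z$, and $B$ is the ultradiscrete Bi function of [5]. For $y\ge0$ put $\sigma_y=\theta_y+\theta_{y-1}=B(y)(c+(-1)^y)$.

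**Lemma 1.** *With $\Theta=\sum_{j\in\mathbb Z}(-1)^jq^{j(2j-1)}=1+O(q)$, we have*

$$w(y)=\begin{cases}q^{\beta(y)}\,(2c+O(q)),&y<0,\\ \Theta\,\big(\sigma_y+q^{y+1}\sigma_{y+1}+O(q^{y+2})\big),&y\ge0.\end{cases}$$

*The error terms are affine in $c$.*

*Proof.* For $y<0$, identity (4) shows that the leading terms of (3) are those with $\nu=-1-2r$ and $r\in\{-y-1,-y\}$. The terms with $\nu\ge0$ have order at least $\binom y2=\beta(y)+y^2$.

As $y\to+\infty$, (3) gives $w(y)-\Theta\sigma_y\to0$. Iterating (2) therefore yields

$$w(y)=\Theta\sigma_y+\sum_{r\ge0}(-1)^rq^{y+2r+1}w(y+2r+1),$$

and the second formula follows. ∎

The behavior at $+\infty$ shows that $w=\Theta(\mathrm{Ai}_q+c\,\mathrm{Bi}_q)$ in the normalization of [7]. Hence every nonzero real solution of (2) is proportional to (3) for some $c\in\mathbb R\cup\{\infty\}$.

## 3 The ultradiscrete Painlevé II equation

Put $a=e^{A/\varepsilon}$ and $z_m\simeq\zeta_mq^{Z_m/Q}$. Clearing the denominator in (1) gives nine monomials, whose limits (sign, amplitude) are

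$$(\zeta_{m+1}\zeta_{m-1},\,Z_{m+1}+2Z_m+Z_{m-1}+mQ),\quad(\zeta_{m\pm1}\zeta_m,\,Z_{m\pm1}+Z_m+mQ),\quad(+1,\,mQ),$$

$$(-\zeta_{m+1}\zeta_m\zeta_{m-1},\,Z_{m+1}+3Z_m+Z_{m-1}),\quad(-\zeta_{m\pm1},\,Z_{m\pm1}+2Z_m),$$

$$(-\zeta_m,\,Z_m),\quad(-\zeta_m,\,Z_m+A+2mQ).$$

The equation udPII of [4, 5] states that the largest amplitude with sign $+1$ equals the largest amplitude with sign $-1$. Every finite limit of a solution of (1) satisfies it, since the positive and negative monomials have sums of equal absolute value. From now on $A=(2N+1)Q$.

### 3.1 Determinants

We recall the result of [3] in the normalization of [5]. Put $g^{(0)}=1$ and, for $N>0$,

$$g^{(N)}(m)=\det\big(w(m-i+2j)\big)_{0\le i,j<N},\qquad g^{(-N)}(m)=g^{(N)}(m-N).$$

Let $N'=N$ for $N\ge0$ and $N'=N+1$ for $N<0$. Then

$$z_m^{(N)}=q^{-N'}\frac{g^{(N)}(m)\,g^{(N+1)}(m+1)}{g^{(N)}(m+1)\,g^{(N+1)}(m)}$$

solves (1) with $a=q^{2N+1}$.

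We replace $g^{(N)}$ by a symmetric determinant. Put $H_0=1$ and, for $N>0$,

$$H_N(m)=\det\big(q^{(i-j)^2/2}\,w(m+i+j)\big)_{0\le i,j<N},\qquad H_{-N}(m)=H_N(m-N).$$

Throughout, $y_i=m+2i$.

**Lemma 2.** *For all $N\in\mathbb Z$,*

$$z_m^{(N)}=\frac{H_N(m)\,H_{N+1}(m+1)}{H_N(m+1)\,H_{N+1}(m)}.\tag{5}$$

*For $N\ge1$,*

$$H_N(m)=\sum_{\nu_0<\dots<\nu_{N-1}}\ \prod_i\gamma_{\nu_i}q^{\binom{y_i-\nu_i}2}\prod_{i<j}(1-q^{\nu_j-\nu_i})^2,\tag{6}$$

$$H_{N+1}(m-2)\,H_{N-1}(m)=H_N(m-2)\,H_N(m)-q^NH_N(m-1)^2.\tag{7}$$

*Proof.* Let $u_j(y)=q^{jy}w(y-j)$. By (2),

$$u_{j+1}(y)=q^{j+1}\big(u_j(y)+q^{2j}u_j(y-2)\big).$$

So $u_j(y)$ is a combination of $w(y),w(y-2),\dots,w(y-2j)$ with coefficients independent of $y$, the last one nonzero. Column operations therefore turn $g^{(N)}(m)$ into a constant multiple of $\det\big(u_j(m+2N-2-i)\big)$.

Write $-ij=\frac12(i-j)^2-\frac12i^2-\frac12j^2$ and reverse the rows and columns. This gives $g^{(N)}(m)=C_Nq^{mN(N-1)/2}H_N(m)$ for $N\ge0$, with $C_N\ne0$ independent of $m$. Formula (5) follows for both signs of $N$.

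Next, the $(i,j)$ entry of $H_N(m)$ equals

$$q^{i^2+i(m-1/2)}\,q^{j^2+j(m-1/2)}\sum_\nu\gamma_\nu q^{\binom{m-\nu}2}(q^{-\nu})^{i+j}.$$

The Cauchy–Binet formula gives (6). Finally, (7) is the Desnanot–Jacobi identity for $H_{N+1}(m-2)$, whose two off-diagonal corner minors equal $q^{N/2}H_N(m-1)$. ∎

Formula (6) is a discrete Heine formula. Similar expansions were used for ultradiscrete Bessel-type solutions in [10] and for the continuous Airy solutions in [11].

### 3.2 Zeros in the seed parameter

We now regard $H_N(m)$ as a polynomial in $c$ and follow its zeros as $q\to0$. For the $q$-Heun spectral polynomial, an analysis of this kind appears in [12].

For $N\ge1$, let $K$ be the number of $i\in\{0,\dots,N-1\}$ with $y_i<0$, and put $n=N-K$. By Lemma 1 and the concavity of $\beta$, the rescaled entries satisfy

$$T_{ij}:=q^{(i-j)^2/2-(\beta(y_i)+\beta(y_j))/2}\,w(m+i+j)=O\big(q^{(i-j)^2/2}\big).\tag{8}$$

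The diagonal thus dominates, and

$$H_N(m)=\Lambda_N(m)\Big(c^K\big(c+(-1)^m\big)^n+O(q)\Big),\qquad\Lambda_N(m)\simeq\prod_{i<N}B(y_i).\tag{9}$$

Here $\Lambda_N(m)$ is the coefficient of $c^N$. Put

$$D(s,j)=s^2+(2s-1)j,\qquad\kappa=(q;q^2)_\infty^2\sum_{r\in\mathbb Z}q^{r(r+1)}=2+O(q).$$

**Proposition 3.** *For small $q$, the zeros of $H_N(m)$ are as follows.*

*(a) There are $K$ real zeros tending to $0$. They are indexed by $k=0,\dots,K-1$. With $s=-m-2k$ and $j=N-1-k$, they are*

$$\alpha_{s,j,k}=(-1)^{j+1}q^{D(s,j)}\,\frac{P_\infty P_j}{\kappa\,P_k}\Big(1+e\,q^{2s-1}+O(q^{2s})\Big).\tag{10}$$

*The constant $e=e_{s,j,k}$ is positive if $j\ge1$.*

*(b) The other $n$ zeros are*

$$(-1)^{m+1}+q^{1/2}\Big(4\sqrt{-1}\,\cos\frac{r\pi}{n+1}+o(1)\Big),\qquad r=1,\dots,n.$$

*If $n$ is even, none of them is real. If $n$ is odd, exactly one is real, namely*

$$\lambda_{N,m}=(-1)^{m+1}-\frac4{n+1}\,q^h\,(1+o(1)),\qquad h=\max(m,0)+1.\tag{11}$$

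*All these zeros are convergent series in $q^{1/2}$.*

*Proof of (a).* Assume $K\ge1$ and write $H_N(m)=\sum_k\eta_kc^k$. For $0\le k\le K$ put

$$l=N-k,\qquad t=2-y_k\ge1,\qquad V_k=\sum_{i<k}\beta(y_i)+l\binom{y_k}2.$$

We claim that

$$\eta_k=(-1)^{l(l-1)/2}q^{V_k}\kappa^kP_\infty^l\prod_{i<k}P_i\prod_{i<l}P_i\cdot\Big(1-e_kq^{2t-1}+O(q^{2t})\Big),\tag{12}$$

where $e_k>0$ if $l\ge1$.

A term of (6) contributing to $\eta_k$ has exactly $k$ odd nodes $\nu_i$ and no negative even node. Its order is a sum of contributions from the indices $i$, which are bounded as follows.

- If $i<k$ and $\nu_i=-1-2r_i<0$, the contribution is $\beta(y_i)+(r_i+y_i)(r_i+y_i+1)$, by (4).
- If $i<k$ and $\nu_i\ge0$, it is at least $\beta(y_i)+y_i^2$.
- If $i\ge k$, at least $i-k+1$ of $\nu_0,\dots,\nu_i$ are even. Hence $\nu_i\ge2(i-k)$ and $y_i-\nu_i\le y_k\le1$, so the contribution is at least $\binom{y_k}2$.

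Call the order minus $V_k$ the *excess* of the term. It is nonnegative.

Suppose first that some odd node is positive. Then $\nu_{k-1}\ge0$, so the excess is at least $y_{k-1}^2=t^2$. This is at least $2t$ unless $t=1$. For $t=1$, excess $1$ forces $l\ge1$, $\nu_{k-1}=0$, $\nu_k=1$ and $\nu_i=2(i-k)$ for $i>k$. Since $\theta_1=-c$, these terms have sign opposite to $(-1)^{l(l-1)/2}$.

Now suppose that all odd nodes are negative. Write $\nu_i=-1-2r_i$ for $i<k$, and $\nu_{k+i}=2i+2v_i$ with $0\le v_0\le\dots\le v_{l-1}$. The term is $c^kE(v)G(r)X(v,r)$, where $E$ collects the factors involving only even nodes, and

$$G=(q;q^2)_\infty^{2k}\prod_{i<k}q^{\beta(y_i)+(r_i+y_i)(r_i+y_i+1)}\prod_{i<i'<k}\big(1-q^{2(r_i-r_{i'})}\big)^2,$$

$$X=\prod_{i<k}\frac{\prod_{i'<l}\big(1-q^{2r_i+1+2i'+2v_{i'}}\big)^2}{(q^{2r_i+1};q^2)_\infty}.$$

We treat the three factors in turn.

1. We have $E(0)=(-1)^{l(l-1)/2}q^{l\binom{y_k}2}P_\infty^l\prod_{i<l}P_i$. A general $v$ has excess $\sum_iv_i(2v_i+2t-3)$. The only $v\ne0$ with excess below $2t$ is $(0,\dots,0,1)$. It multiplies $E(0)$ by $-q^{2t-1}(1+O(q))$.

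2. Extend the sum of $G(r)$ to all integers $r_0>\dots>r_{k-1}$. The added terms have excess at least $t(t+1)\ge2t$. By (4), the extended sum is the expansion (6) of the $k\times k$ determinant in which $w(y)$ is replaced by $\kappa q^{-y(y+1)/2}$. By Vandermonde's formula it equals
$$\kappa^kq^{\sum_{i<k}\beta(y_i)}\det\big(q^{(i-j)^2}\big)=\kappa^kq^{\sum_{i<k}\beta(y_i)}\prod_{i<k}P_i.$$

3. For $k\ge1$ and $v=0$, put $r_*=r_{k-1}$. Then $X=1\mp q^{2r_*+1}+O(q^{2r_*+2})$, with the minus sign when $l\ge1$. So $G\cdot(X-1)$ has excess at least
$$(r_*-t)(r_*-t+1)+2r_*+1=2t-1+(r_*-t+1)(r_*-t+2)\ge2t-1.$$

The leading coefficient of $G$ is positive. Hence, for $l\ge1$, all corrections of excess $2t-1$ have sign opposite to the main term, and the one in step 1 is present. This proves (12).

With $s$ and $j$ as in the statement, $V_k-V_{k+1}=D(s,j)=:D_k$. Moreover,

- $D_{k-1}-D_k=6s+4j+7\ge2s$ for $k\ge1$;
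- $D_k-D_{k+1}=6s+4j-9\ge2s$ for $k<K-1$, since then $s\ge3$.

If $K<N$, then $y_K\in\{0,1\}$, and (9) gives $\eta_i=O(q^{V_K})$ for $i>K$. In that case $k=K-1$ has $j\ge1$, so $D_{K-1}\ge2s$.

Therefore, for $c$ of order $D_k$, all other terms of $H_N(m)$ are smaller than $\eta_kc^k$ and $\eta_{k+1}c^{k+1}$ by a factor $O(q^{2s})$. The implicit function theorem gives a real analytic zero $-(\eta_k/\eta_{k+1})(1+O(q^{2s}))$. The coefficient $\eta_{k+1}$ has $t=s$ and $l=j$, while $\eta_k$ has $t=s+2$. So (12) gives (10).

*Proof of (b).* Let $n\ge1$, put $y=y_K$, and take $c+(-1)^m=O(q^{1/2})$. The upper left $K\times K$ block of $T$ is $2cI+O(q^{1/2})$, hence invertible. The zeros in question are those of the determinant of its Schur complement

$$S_{ij}=q^{(i-j)^2/2}w(y+i+j)-C_{ij},\qquad0\le i,j<n.$$

If $K=0$, then $C=0$. If $K\ge1$, then $y\in\{0,1\}$, and (8) gives

$$C_{00}=q\,\frac{w(y-1)^2}{w(y-2)}+O(q^2),\qquad C_{ij}=O(q^{5/2})\quad\text{for }(i,j)\ne(0,0).$$

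Note also that $\sigma_{y+1}=2B(y)+o(1)$.

Put $c=(-1)^{m+1}+q^{1/2}x$. By Lemma 1, $q^{-1/2}S$ tends, locally uniformly in $x\in\mathbb C$, to a symmetric tridiagonal matrix. Its diagonal entries are $(-1)^iB(y)x$ and its off-diagonal entries are $\pm2$. Its determinant is $\pm\Phi_n(x)$, where

$$\Phi_0=1,\qquad\Phi_1=x,\qquad\Phi_{n+1}=x\Phi_n+4\Phi_{n-1}.$$

These are rescaled Chebyshev polynomials, with the simple zeros $4\sqrt{-1}\cos\frac{r\pi}{n+1}$. The implicit function theorem gives the $n$ zeros. For odd $n$ the middle one is real, because non-real zeros come in conjugate pairs.

For odd $n$, put instead $c=(-1)^{m+1}+q^hx$. Then

$$S_{00}=B(y)\,q^h(x+2+o(1)).$$

If $K=0$ or $y=0$, this follows from Lemma 1, since $h=y+1$ and $C_{00}=o(q^h)$. If $K\ge1$ and $y=1$, it follows from $w(1)=-qx+O(q^2)$ and $C_{00}=2q+O(q^2)$.

The other diagonal entries are $(-1)^iB(y)q^h(x+o(1))$, and $S_{i,i+1}=q^{1/2}(\pm2+o(1))$. The remaining entries are $o(q^h)$ for even $i-j$ and $o(q^{1/2})$ for odd $i-j$.

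Divide the rows and columns of even index by $q^{h/2}$ and those of odd index by $q^{(1-h)/2}$. The limit is a tridiagonal matrix with diagonal $B(y)(x+2,0,x,0,\dots,0,x)$ and off-diagonal entries $\pm2$. Its determinant is a nonzero multiple of $\frac{n+1}2x+2$. This proves (11). ∎

For $m\le-2N+1$, the numbers $D(s,j)Q$ are the thresholds found in [7].

To follow cancellations we also need the distances between zeros. For $M\ge0$, let $R_M$ consist of $0$, $1$, $-1$ and the real zeros of all $H_M(m)$ and $H_{M+1}(m)$, $m\in\mathbb Z$. The limit of the difference of two elements can be read off from (11) and

$$\alpha_{s,j,k}=\tfrac12(-1)^{j+1}q^{D(s,j)}(1+O(q)),$$

unless the displayed terms coincide. The next result covers those cases.

**Proposition 4.** *The displayed terms of two differently labeled elements of $R_M$ coincide only in the following cases.*

*(i) The elements are $\alpha=\alpha_{s,j,k}$ and $\alpha'=\alpha_{s',j',k'}$, with $D(s,j)=D(s',j')$, $j<j'$ and $j\equiv j'\pmod 2$. With $\mu=\min(j,k')+1$,*

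$$\alpha-\alpha'\simeq\begin{cases}\alpha\,q^{2\mu},&\mu<s',\\-\alpha\,q^{2s'-1},&\mu\ge s'.\end{cases}$$

*(ii) The elements are $\alpha_{s,j,k}$ and $\alpha_{s,j,k+1}$, and $\alpha_{s,j,k}-\alpha_{s,j,k+1}\simeq-\alpha_{s,j,k}\,q^{2k+2}$.*

*(iii) The elements are $\lambda_{M,m}$ and $\lambda_{M+1,m-2}$ with $m\le0$, and $\lambda_{M,m}-\lambda_{M+1,m-2}\simeq q^{2-m}$.*

*In particular, different labels give different elements.*

*Proof.* The function $D$ is strictly increasing in both arguments, and $j+k\in\{M-1,M\}$. So two zeros $\alpha$ with equal leading terms fall under (i) or (ii).

Two zeros $\lambda$ with equal displayed terms have the same $h$, the same $n$ and the same parity of $m$. If $h\ge2$, they have the same $m$, and only one of $M$ and $M+1$ is odd, so they are the same zero. If $h=1$, then $n=N+\lfloor m/2\rfloor$, which leaves only (iii).

(i) Here $s>s'$ and $j'\ge j+2$, so $k>k'$. By (10),

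$$\frac\alpha{\alpha'}=\frac{P_jP_{k'}}{P_{j'}P_k}\Big(1-e'q^{2s'-1}+O(q^{2s'})\Big),\qquad e'>0.$$

The first factor is a series in $q^2$ beginning with $1+q^{2\mu}$ or $1+2q^{2\mu}$. The claim follows.

For (ii) and (iii), let $\rho$ be the zero of $H_M(m)$ and $\rho'$ the zero of $H_{M+1}(m-2)$. At $c=\rho$, identity (7) reads

$$H_{M+1}(m-2)\,H_{M-1}(m)=-q^MH_M(m-1)^2.\tag{13}$$

We use that $2\beta(y-1)-\beta(y-2)-\beta(y)$ equals $1$ for $y\le0$ and $0$ for $y\ge1$.

(ii) By the monotonicity of $D$, the polynomials $H_{M+1}(m-2)$, $H_{M-1}(m)$ and $H_M(m-1)$ have respectively $k+1$, $k$ and $k+1$ zeros of order greater than $\operatorname{ord}\rho$. Apart from $\rho'$, they have none of order equal to $\operatorname{ord}\rho$. Their values at $\rho$ therefore have the limits of

$$\eta_{k+2}\,\rho^{k+1}(\rho-\rho'),\qquad\eta_k\,\rho^k,\qquad\eta_{k+1}\,\rho^{k+1},$$

where each $\eta$ belongs to the respective polynomial.

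All three coefficients have $l=j$, so (12) gives $\eta_{k+1}^2/(\eta_{k+2}\eta_k)\simeq q^{k+1-j}$. Since $M=j+k+1$, identity (13) yields $\rho-\rho'\simeq-\rho q^{2k+2}$.

(iii) Let $K$ and $n$ refer to $H_M(m)$, so that $K=\lceil-m/2\rceil$ and $n$ is odd. By Proposition 3, at $c=\rho$,

$$H_{M+1}(m-2)\,H_{M-1}(m)\simeq\rho^{2K+1}q^{n-1}(\rho-\rho')\prod_{i<M}B(y_i-2)B(y_i),$$

$$H_M(m-1)^2\simeq\prod_{i<M}B(y_i-1)^2.$$

The first product has the sign of $B(m-2)B(m+2M-2)$, which is $(-1)^m$. The order of the second product exceeds that of the first by $1+\lfloor-m/2\rfloor$. Since $\rho\simeq(-1)^{m+1}$, identity (13) shows that $\rho-\rho'$ is positive, of order

$$M+1+\lfloor-m/2\rfloor-(n-1)=2-m.\qquad∎$$

### 3.3 Classification

Given $N\in\mathbb Z$, put $M=N$ if $N\ge0$ and $M=-N-1$ if $N<0$. Then (5) involves only $H_M$ and $H_{M+1}$.

Call $(\rho_0,\delta,d)$ *admissible* if $\rho_0\in R_M$, $\delta=\pm1$ and $0\le d\le\infty$, where $d=\infty$ is allowed only for $\rho_0\in\{0,\pm1\}$. For $\rho\in R_M$ define a signed power of $q$ by

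$$\langle\rho\rangle=\begin{cases}\text{the signed power}\simeq\rho_0-\rho,&\text{if }\rho\ne\rho_0\text{ and }\operatorname{ord}(\rho_0-\rho)\le d,\\ \delta q^d,&\text{otherwise.}\end{cases}$$

It is explicit by Propositions 3 and 4. For $L\in\{M,M+1\}$ put

$$\mathcal H_L(m)=q^{\lfloor n/2\rfloor\min\left(2\operatorname{ord}\langle(-1)^{m+1}\rangle,\,1\right)}\ \prod_{i<L}B(m+2i)\ \prod_\rho\langle\rho\rangle.\tag{14}$$

Here $n$ refers to $H_L(m)$, and $\rho$ runs over its real zeros (10) and (11). Set $\mathcal H_0=1$ and $\mathcal H_{-L}(m)=\mathcal H_L(m-L)$.

**Theorem 5.** *Let $N\in\mathbb Z$. For each admissible triple, the formula*

$$\zeta_m\,q^{Z_m/Q}=\frac{\mathcal H_N(m)\,\mathcal H_{N+1}(m+1)}{\mathcal H_N(m+1)\,\mathcal H_{N+1}(m)},\qquad m\in\mathbb Z,\tag{15}$$

*defines a solution of udPII with $A=(2N+1)Q$. It is the limit of $z_m^{(N)}$ for $c=\rho_0+\delta\varepsilon q^d$.*

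*Conversely, let $c(\varepsilon)\in\mathbb R\cup\{\infty\}$ be any function for which every $z_m^{(N)}$ has a finite ultradiscrete limit. Then that limit is (15) for some admissible triple.*

*Proof.* Let $c$ be real. By Proposition 3(b), each conjugate pair of non-real zeros contributes to $H_L(m)$ a factor lying between two positive constant multiples of $(c+(-1)^m)^2+q$. Together with (9), this shows that $H_L(m)\simeq\mathcal H_L(m)$ whenever

$$c-\rho\simeq\langle\rho\rangle\quad\text{for all }\rho\in R_M.\tag{16}$$

For $c=\rho_0+\delta\varepsilon q^d$, relation (16) holds because $\rho_0-\rho$ is a convergent series in $q^{1/2}$, $\varepsilon\to0$ and $\operatorname{ord}\varepsilon=0$. With (5), this proves the first statement.

For the converse we may pass to subsequences of $\varepsilon\to0$. If $|c|>2$ along one of them, then $H_L(m)\simeq c^L\Lambda_L(m)$. The powers of $c$ cancel in (5), and the limit is that of the triple $(1,+1,0)$. The same holds for $c=\infty$.

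Otherwise $|c|\le2$. Since $R_M$ is countable, we may assume that every $c-\rho$ has a limiting sign and an order in $[0,\infty]$. Put $d=\sup_\rho\operatorname{ord}(c-\rho)$.

By (10) and (11), for each $v$ all but finitely many elements of $R_M$ lie within $O(q^v)$ of $0$, $1$ or $-1$. Hence the supremum is attained. Indeed, if it is approached along infinitely many distinct elements, then it is attained at one of these three points.

Suppose $d=\infty$. By Proposition 4 the maximizer $\rho_0$ is unique. If it were a zero, it would be a zero of exactly one of the determinants, and some $z_m^{(N)}$ would have no finite limit. So $\rho_0\in\{0,\pm1\}$, and (16) holds, the sign of $c-\rho_0$ being irrelevant in (14).

Suppose $d<\infty$. The maximizers fall into finitely many classes under the relation $\operatorname{ord}(\rho-\rho')>d$, and the sign of $c-\rho$ is constant on each class. Choose $\rho_0$ in a class with no other class lying between it and $c$ on the real line. Let $\delta$ be the sign of $c-\rho_0$. There are three cases.

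- If $\rho$ is not a maximizer, then $c-\rho\simeq\rho_0-\rho$, of order less than $d$.
- If $\rho$ is in the class of $\rho_0$, then $c-\rho\simeq\delta q^d$.
- If $\rho$ is in another class, then $c-\rho$ and $\rho_0-\rho$ have order $d$, and they have the same sign by the choice of $\rho_0$.

So (16) holds. ∎

One can picture $(\rho_0,d)$ as the point at depth $d$ on the path toward $\rho_0$, where the paths toward $\rho$ and $\rho'$ separate at depth $\operatorname{ord}(\rho-\rho')$. The resulting tree has three infinite legs, directed toward $0$, $1$ and $-1$. The real zeros give side branches.

### 3.4 Explicit families

First, we recover the four families of [5]. For the triple $(1,+1,0)$, formula (14) becomes $\mathcal H_L(m)=\prod_{i<L}B(m+2i)$. Hence

$$z_m^{(N)}\simeq\frac{B(m+2N+1)}{B(m+2N)}\quad(N\ge0),\qquad z_m^{(N)}\simeq\prod_{y=m+N+1}^{m-N-1}\left(\frac{B(y)}{B(y-1)}\right)^{(-1)^{y-m-N}}\quad(N<0).$$

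These are the two Bi-type families. The internal structure for $N<0$ appears while the range of the alternating product straddles $y=0$.

For $\rho_0=0$ and $d=\infty$, we get $\mathcal H_L(m)=(-1)^{L(L-1)/2}U(m)^L$. Here $U(m)=q^{\binom m2}$ for $m\le0$ and $U(m)=(-1)^{\binom m2}$ for $m\ge0$. This gives the two Ai-type families.

Secondly, let $\rho_0=0$ and $0<d<\infty$. Then

$$\mathcal H_L(m)=(-1)^{mn}\prod_{i<L}B(m+2i)\prod_{k<K}\begin{cases}(-1)^jq^{D(s,j)},&D(s,j)\le d,\\ \delta q^d,&D(s,j)>d,\end{cases}$$

with $s=-m-2k$ and $j=L-1-k$. This extends the solutions of [7, 8] to all $m$ and all $d>0$.

Thirdly, let $\rho_0=\pm1$ and $0<d\le\infty$, and take $N\ge0$. Put $h=\max(m,0)+1$. Let $u_m=\delta q^d$ if $d<h$, and $u_m=q^h$ otherwise.

Set $\chi_m=1$ if $m<-2N$ or $(-1)^m=\rho_0$. For all other $m$, set

$$\chi_m=\begin{cases}\rho_0\,u_m,&\min(N,\,N+\lfloor m/2\rfloor)\text{ even},\\ \rho_0\,q^{\min(2d,1)}/u_m,&\min(N,\,N+\lfloor m/2\rfloor)\text{ odd}.\end{cases}$$

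Then (14) gives $\mathcal H_{N+1}(m)/\mathcal H_N(m)=\rho_0B(m+2N)\chi_m$, so

$$\zeta_m\,q^{Z_m/Q}=\frac{B(m+2N+1)}{B(m+2N)}\cdot\frac{\chi_{m+1}}{\chi_m}.$$

For finite $d$ and large $m$, the amplitude alternates in sign. Its absolute value is $d|Q|$ for even $N$ and $|\min(2d,1)-d|\,|Q|$ for odd $N$. For $d=\infty$, the absolute value grows linearly in $m$. In contrast, all solutions in the first two groups have $Z_m=0$ for large $m$.

Finally, let $\rho_0=\alpha_{s,j,k}$ and $d>D=D(s,j)$. The leading terms then cancel in every determinant that has a zero with the same $D$ and the same parity of $j$. Since

$$4D-1=(2s-1)(2s+4j+1),$$

the times of these cancellations are determined by the factorizations of $4D-1$.

For example, take $N=4$ and $D=16$. The factorizations $63=7\cdot9=3\cdot21$ give three zeros:

- $\alpha_{4,0,3}$ of $H_4(-10)$;
- $\alpha_{4,0,4}$ of $H_5(-12)$;
- $\alpha_{2,4,0}$ of $H_5(-2)$.

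Let $\rho_0=\alpha_{4,0,3}$ and $d>16$. By Proposition 4, the orders of these determinants exceed their values at $c=q^{16}$ by $d-16$, $\min(d,24)-16$ and $\min(d,18)-16$, respectively. A cancellation around $m=-10$ therefore forces another at $m=-2$, of an exactly prescribed depth.

## 4 Concluding remarks

We have determined all ultradiscrete limits of the Airy-type solutions of $q$-PII on the lattice $\tau=q^m$. The solutions of [5] lie at the center of the parameter tree and at the end of the leg directed toward $c=0$. Those of [7] lie along that leg. The other two legs and the side branches complete the list.

The theorem classifies limits of the determinant solutions. It does not classify all solutions of udPII, and it does not cover values of $A$ other than $(2N+1)Q$. The proof rests on the sum (6) and the relation (7), so it is natural to try the same method on the Bessel-type solutions of [10] and on other lattices $\tau=\tau_0q^m$.
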